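\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumitem,titlesec}
\titlelabel{\thetitle.\,\,}
\setlist[itemize]{noitemsep,topsep=2pt}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\wsat}{\mathrm{wsat}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}

\begin{document}

\title{\bf A short proof for the weak saturation number of $\boldsymbol{K_{2,t}}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The weak saturation number $\wsat(n,F)$ is the least size of an $n$-vertex graph whose missing edges can be inserted one at a time, each completing a new copy of $F$. Miralaei, Mohammadian, and Tayfeh-Rezaie showed for $t\geqslant3$ and $n\geqslant t+2$ that $\wsat(n,K_{2,t})$ equals $n-1+\binom{t}{2}$ if $t$ is even and $n\leqslant 2t-2$, and equals $n-2+\binom{t}{2}$ otherwise. We give a short and self-contained proof of this theorem. We contract the graph to a single vertex and count the edges lost on the way. This reduces both lower bounds to one inequality about set partitions.
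\end{abstract}

\section{Introduction}

Graphs are finite and simple, except that the quotient graphs of Section \ref{sec:main} may have loops. Given a graph $F$, we say that a graph $G$ {\sl percolates} if its missing edges can be added one at a time so that each of them, at the moment of its addition, lies in a copy of $F$. A percolating graph that contains no copy of $F$ is {\sl weakly $F$-saturated}, and the {\sl weak saturation number} $\wsat(n,F)$ is the least number of edges of such a graph on $n$ vertices. A percolating graph still percolates after the deletion of an edge that lies in a copy of $F$. Hence, $\wsat(n,F)$ is also the least number of edges of a percolating graph on $n$ vertices, and we work with this description.

Weak saturation goes back to Bollob\'as \cite{Bollobas}, whose conjecture on complete graphs was confirmed by Lov\'asz \cite{Lovasz}. Among complete bipartite graphs, the cases $K_{2,2}$ and $K_{2,3}$ were settled in \cite{Borowiecki} and \cite{Faudree}, respectively, and $\wsat(n,K_{t,t})$ was found for large $n$ by Kalai \cite{Kalai} and again by Kronenberg, Martins, and Morrison \cite{Kronenberg}. The general bounds in \cite{Kronenberg} place $\wsat(n,K_{2,t})$ between $n-t+1+\binom{t}{2}$ and $n-2+\binom{t}{2}$ for $t\geqslant3$ and large $n$. Recent results on $\wsat(n,K_{s,t})$ for $s\geqslant3$ and small $n$ can be found in \cite{Akhmejanova}.

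Cui and Pu \cite{Cui} stated the value of $\wsat(n,K_{2,t})$ for $n\geqslant 2t-1$. Miralaei, Mohammadian, and Tayfeh-Rezaie \cite{Miralaei} questioned their argument for the lower bound and proved the following theorem.

\begin{theorem}[\cite{Miralaei}]\label{thm:main}
Let $t\geqslant3$ and $n\geqslant t+2$ be integers.
\begin{itemize}
\item[{\rm (i)}] For odd $t$, we have $\wsat(n,K_{2,t})=n-2+\binom{t}{2}$.
\item[{\rm (ii)}] For even $t$ and $n\leqslant 2t-2$, we have $\wsat(n,K_{2,t})=n-1+\binom{t}{2}$.
\item[{\rm (iii)}] For even $t$ and $n\geqslant 2t-1$, we have $\wsat(n,K_{2,t})=n-2+\binom{t}{2}$.
\end{itemize}
\end{theorem}

The difficulty lies in the lower bounds. The proof in \cite{Miralaei}, which is the only complete one we know of, attaches many pendant vertices to the graph and then repeatedly moves and recolors edges while maintaining ten structural properties. Each of its four terminal states is analyzed twice. For (ii), it also needs a minimal counterexample, a separate treatment of $n=t+2$, and eleven further configurations.

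The purpose of this paper is to give a much shorter proof of Theorem \ref{thm:main}. Two vertices with $t-1$ common neighbors acquire the same neighbors during the saturation process, so we identify them and record how many edges disappear. The number recorded depends only on the partition of the vertex set into identified vertices and on the position of the $t-1$ common neighbors in it. The graph then plays no further role. In Section \ref{sec:cost}, we prove the resulting inequality on partitions, and we obtain the parity condition from its equality case. In Section \ref{sec:main}, we deduce Theorem \ref{thm:main}. No earlier result is assumed.

Several ingredients come from earlier work. Classes of vertices with the same neighbors were used to study this process by Bidgoli, Mohammadian, and Tayfeh-Rezaie \cite{Bidgoli}, and the proof in \cite{Miralaei} also grows and merges such classes. Identifying two vertices with many common neighbors is a familiar operation in rigidity theory, where its inverse is vertex splitting; see \cite{Whiteley}. A potential function and a count of suboptimal steps are used for a different auxiliary process in \cite{Akhmejanova}. The constructions for the upper bounds are taken, with small changes, from \cite{Cui,Kronenberg,Miralaei}. Our contribution is the reduction in Lemma \ref{lem:contract} together with the estimates of Section \ref{sec:cost}.

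We close the introduction with some notation. From now on, $t\geqslant3$ and $n\geqslant t+2$ are fixed, and percolation refers to $F=K_{2,t}$. We write $V(G)$ for the vertex set of a graph $G$ and $e(G)$ for its number of edges, loops included. The members of a partition are called its {\sl classes}, and a class is {\sl nontrivial} if it has at least two elements.

\section{Estimation of the cost of a merging sequence}\label{sec:cost}

This section involves no graphs. Let $V$ be a set of size $n$ and let $\cP_0$ be its partition into singletons. A {\sl merging sequence} on $V$ consists of $n-1$ steps. In step $j$, we choose elements $u_j\in A_j$ and $v_j\in B_j$, where $A_j$ and $B_j$ are distinct classes of $\cP_{j-1}$, and a set
\[
W_j\subseteq V\setminus\{u_j,v_j\}\qquad\text{with}\qquad |W_j|=t-1.
\]
We then form $\cP_j$ from $\cP_{j-1}$ by replacing $A_j$ and $B_j$ with $A_j\cup B_j$. Thus, $\cP_j$ has $n-j$ classes. The {\sl cost} $c_j$ of step $j$ is the number of classes of $\cP_{j-1}$ that meet $W_j$.

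Fix a merging sequence. Let $\nu_j\in\{0,1,2\}$ be the number of nontrivial classes among $A_j$ and $B_j$, and put
\[
\varphi_j=\sum_{C\in\cP_j}\max\{|C|-2,\,0\}.
\]
Then $\varphi_0=0$ and $\varphi_j=\varphi_{j-1}+\nu_j$. Our first lemma bounds the cost of a single step.

\begin{lemma}\label{lem:step}
For every $j$, we have $c_j\geqslant t-j+\nu_j$. If equality holds, then $W_j$ contains each of the sets $C\setminus\{u_j,v_j\}$, $C\in\cP_{j-1}$, that has at least two elements.
\end{lemma}

\begin{proof}
The nonempty sets $C\setminus\{u_j,v_j\}$ with $C\in\cP_{j-1}$ form a partition $\cQ$ of a set of size $n-2$. It has $(n-j+1)-(2-\nu_j)$ classes, of which $c_j$ meet $W_j$. Therefore,
\[
t-1-c_j=\sum_{\substack{D\in\cQ\\ D\cap W_j\neq\varnothing}}\big(|D\cap W_j|-1\big)\leqslant\sum_{D\in\cQ}\big(|D|-1\big)=j-1-\nu_j.
\]
Equality requires every nontrivial class of $\cQ$ to lie in $W_j$.
\end{proof}

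Call step $j$ {\sl tight} if $c_j=t-j+\nu_j$. The next lemma is the source of the parity condition.

\begin{lemma}\label{lem:tight}
Suppose that steps $1,\ldots,t-1$ are tight. Then $\varphi_{t-1}\geqslant t-4$, and if $\varphi_{t-1}=t-4$, then $\cP_{t-1}$ has a nontrivial class of odd size.
\end{lemma}

\begin{proof}
Let $m$ be the number of nontrivial classes of $\cP_{t-1}$ and let $S$ be their union. Since $\cP_{t-1}$ has $n-t+1$ classes, $|S|=t-1+m$. Hence, $\varphi_{t-1}=|S|-2m=t-1-m$.

Let $h$ be the last of the steps $1,\ldots,t-1$ in which one of the two merged classes is a singleton. Consider any $j$ with $h\leqslant j\leqslant t-1$, and let $p_j$ be the number of classes of size $2$ among $A_j$ and $B_j$. By the choice of $h$, the union of the nontrivial classes of $\cP_j$ is $S$. So, $S$ consists of $u_j$, $v_j$, and the elements of the nontrivial classes of $\cP_{j-1}$. By Lemma \ref{lem:step}, $W_j$ contains all of $S$ except for $u_j$, $v_j$, and possibly the other element of $A_j$ or $B_j$ when that class has size $2$. Thus, $t-1\geqslant|S|-2-p_j$, that is,
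\[
p_j\geqslant m-2.
\]
As $p_h\leqslant1$, we get $m\leqslant3$ and so $\varphi_{t-1}\geqslant t-4$. If $\varphi_{t-1}=t-4$, then $m=3$, and each of the steps $h,\ldots,t-1$ involves a class of size $2$. Then step $h$ creates a class of size $3$, which up to step $t-1$ can absorb only classes of size $2$. Its size therefore remains odd.
\end{proof}

We can now bound the total cost.

\begin{lemma}\label{lem:total}
We have $c_1+\cdots+c_{n-1}\geqslant n-3+\binom{t}{2}$. The inequality is strict if $t$ is even and $n\leqslant 2t-2$.
\end{lemma}

\begin{proof}
Put $x_j=c_j-\max\{t-j,1\}$, which is nonnegative by Lemma \ref{lem:step} and since $W_j\neq\varnothing$. As $\sum_{j=1}^{n-1}\max\{t-j,1\}=n-t+\binom{t}{2}$, the asserted inequality reads $x_1+\cdots+x_{n-1}\geqslant t-3$.

Let $k\geqslant t$ be the smallest index with $c_k\leqslant2$. It exists because $n-1\geqslant t$ and $\cP_{n-2}$ has only two classes. Set $X=x_1+\cdots+x_{k-1}$. For $j\leqslant t-1$, we have $x_j\geqslant\nu_j$, with equality exactly when step $j$ is tight. For $t\leqslant j<k$, we have $x_j\geqslant2\geqslant\nu_j$. Summing over $j$, we find that
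\begin{equation}\label{eq:one}
X\geqslant\varphi_{k-1},\quad\text{with equality only if steps $1,\ldots,t-1$ are tight,}
\end{equation}
and
\begin{equation}\label{eq:two}
X\geqslant\varphi_{t-1}+2(k-t).
\end{equation}
Moreover, $c_k$ classes of $\cP_{k-1}$ cover $W_k$, and so $\varphi_{k-1}\geqslant t-1-2c_k$.

If $c_k=1$, then \eqref{eq:one} gives $X\geqslant t-3$. If $c_k=2$, then $x_k=1$ and $X\geqslant t-4$. Indeed, the latter follows from \eqref{eq:two} and Lemma \ref{lem:tight} when steps $1,\ldots,t-1$ are tight, and from $X>\varphi_{k-1}\geqslant t-5$ otherwise. In both cases $X+x_k\geqslant t-3$, which proves the inequality.

Now let $t$ be even and $n\leqslant 2t-2$, and suppose that equality holds. Then $X+x_k=t-3$ and $c_j=1$ for all $j>k$. Let $\ell$ be the first step that creates a class with at least $t$ elements. We have $\varphi_\ell\geqslant t-2>X\geqslant\varphi_{k-1}$, so $\ell\geqslant k$. If $c_\ell=1$, then $W_\ell$ lies in a class of $\cP_{\ell-1}$ and equals that class by the choice of $\ell$. It is then disjoint from $A_\ell\cup B_\ell$, which gives $n\geqslant 2t-1$. Hence, $c_\ell\geqslant2$. It follows that $\ell=k$, $c_k=2$, and $X=t-4$, and therefore
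\[
t-2\leqslant\varphi_k=\varphi_{k-1}+\nu_k\leqslant X+2=t-2.
\]
Equality holds throughout. From $\varphi_k=t-2$, we see that $|A_k|+|B_k|=t$ and that every other class of $\cP_{k-1}$ has at most two elements. From $\nu_k=2$, both $A_k$ and $B_k$ are nontrivial. From $\varphi_{k-1}=X$ and \eqref{eq:one}, steps $1,\ldots,t-1$ are tight, so that Lemma \ref{lem:tight} and \eqref{eq:two} force $k=t$ and $\varphi_{t-1}=t-4$.

By Lemma \ref{lem:tight} again, $\cP_{t-1}$ has a class of odd size at least $3$, and it must be $A_t$ or $B_t$. Since $|A_t|+|B_t|=t$ is even, both sizes are odd, and thus both are at least $3$. So, $A_t\setminus\{u_t\}$ and $B_t\setminus\{v_t\}$ have $t-2$ elements in total, and each is at least as large as any other class of $\cP_{t-1}$. Consequently, two classes of $\cP_{t-1}$ cover at most $t-2$ elements of $V\setminus\{u_t,v_t\}$. This contradicts $c_t=2$ and $|W_t|=t-1$.
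\end{proof}

\section{Determination of $\boldsymbol{\wsat(n,K_{2,t})}$}\label{sec:main}

We treat the upper bounds first. They use two simple rules, the first of which is Lemma 2.1 of \cite{Bidgoli}.

\begin{observation}\label{obs:rules}
The following hold in the saturation process.
\begin{itemize}
\item[{\rm (i)}] If two vertices $u$ and $v$ have at least $t-1$ common neighbors, then $v$ can be joined to every neighbor $w\neq v$ of $u$.
\item[{\rm (ii)}] Every connected graph that contains $K_{t+1}$ percolates.
\end{itemize}
\end{observation}

\begin{proof}
If $vw$ is missing, then it completes a copy of $K_{2,t}$ in which $\{u,v\}$ is one part. This proves (i). For (ii), let $Q$ be a clique with $|Q|\geqslant t+1$ and let $w\notin Q$ be adjacent to $u\in Q$. By (i), every $v\in Q\setminus\{u\}$ can be joined to $w$. In this way, the clique grows until it contains all vertices.
\end{proof}

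The next lemma supplies the constructions.

\begin{lemma}\label{lem:upper}
We have $\wsat(n,K_{2,t})\leqslant n-1+\binom{t}{2}$. If $t$ is odd or $n\geqslant 2t-1$, then $\wsat(n,K_{2,t})\leqslant n-2+\binom{t}{2}$.
\end{lemma}

\begin{proof}
The graph $K_{t+1}$ with $n-t-1$ pendant vertices attached has $n-1+\binom{t}{2}$ edges and percolates by Observation \ref{obs:rules}(ii). For the second bound, it is enough to exhibit a connected graph with $n$ vertices and $n-2+\binom{t}{2}$ edges in which Observation \ref{obs:rules}(i) produces a copy of $K_{t+1}$.

Let $t$ be odd. Take the complement of a path $a_1a_2\cdots a_{t+2}$ and attach $n-t-2$ pendant vertices to it. This graph has $\binom{t+1}{2}+n-t-2=n-2+\binom{t}{2}$ edges. For $i=1,3,\ldots,t$ in turn, $a_i$ and $a_{i+1}$ are both adjacent to the $t-1$ vertices of the path other than $a_i,a_{i+1},a_{i+2}$. Since $a_i$ is adjacent to $a_{i+2}$, we can add $a_{i+1}a_{i+2}$. After this, $a_{t+2}$ is adjacent to all other vertices of the path. For each odd $i\leqslant t$, it has $t-1$ common neighbors with $a_i$, so we can add $a_ia_{i+1}$. We obtain a copy of $K_{t+2}$.

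Let $n\geqslant 2t-1$. Take a clique $K$ of size $t-1$, an independent set $Y$ of size $n-t\geqslant t-1$, and one more vertex $z$. Join two vertices $y_1,y_2\in Y$ to all of $K$, join every other vertex of $Y$ to one vertex of $K$, and join $z$ to $y_1$. The number of edges is
\[
\binom{t-1}{2}+2(t-1)+(n-t-2)+1=n-2+\binom{t}{2}.
\]
Any two vertices of $K$ have at least $t-1$ common neighbors, so we can add all edges between $K$ and $Y$. Now any two vertices of $Y$ are adjacent to all of $K$, so we can join $z$ to all of $Y$. Finally, $z$ and any $x\in K$ are adjacent to all of $Y$, so we can join $z$ to all of $K\setminus\{x\}$. Two choices of $x$ turn $K\cup\{y_1,z\}$ into a clique of size $t+1$.
\end{proof}

The last lemma links percolating graphs to Section \ref{sec:cost}.

\begin{lemma}\label{lem:contract}
For every percolating graph $G$ on $n$ vertices, there is a merging sequence on $V(G)$ whose costs satisfy $e(G)\geqslant 1+c_1+\cdots+c_{n-1}$.
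\end{lemma}

\begin{proof}
For a partition $\cP$ of $V(G)$, let $G/\cP$ be the graph on the classes of $\cP$ in which $AB$ is an edge if $G$ has an edge with one endpoint in $A$ and the other in $B$. Here $A=B$ is allowed and gives a loop, but there are no multiple edges. Let $G_{\cP}$ be the simple graph on $V(G)$ in which distinct vertices $x\in A$ and $y\in B$ are adjacent if $AB$ is an edge of $G/\cP$. Note that $G$ is a subgraph of $G_{\cP}$.

Suppose that $\cP=\cP_{j-1}$ has been constructed, where $1\leqslant j\leqslant n-1$. We claim that some two vertices $u,v$ from distinct classes have at least $t-1$ common neighbors in $G_{\cP}$. This is clear if $G_{\cP}$ is complete. Otherwise, fix a saturation process for $G$ and consider the first added edge that is not in $G_{\cP}$. It lies in a copy of $K_{2,t}$ whose other edges are all in $G_{\cP}$. Write this edge as $uw$, where $\{u,v\}$ is the part of size $2$. Then $u$ and $v$ have $t-1$ common neighbors in $G_{\cP}$. They lie in distinct classes, since $w$ is adjacent in $G_{\cP}$ to $v$ but not to $u$. This proves the claim.

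Define step $j$ by taking $u_j=u$, $v_j=v$, and a set $W_j$ of $t-1$ common neighbors of $u$ and $v$ in $G_{\cP}$. The graph $G/\cP_j$ arises from $G/\cP_{j-1}$ by identifying $A_j$ with $B_j$. For each of the $c_j$ classes $C$ that meet $W_j$, the graph $G/\cP_{j-1}$ has two distinct edges $A_jC$ and $B_jC$, and these become a single edge. The pairs belonging to different classes $C$ are disjoint, with one exception: if both $A_j$ and $B_j$ meet $W_j$, then their two pairs consist of the three edges $A_jA_j$, $A_jB_j$, $B_jB_j$, which become a single loop. In every case, at least $c_j$ edges are lost, that is,
\[
e(G/\cP_{j-1})-e(G/\cP_j)\geqslant c_j.
\]
Now $G/\cP_0$ is a copy of $G$, while $G/\cP_{n-1}$ is one vertex with a loop, because $G$ has an edge. Summing over $j$ completes the proof.
\end{proof}

By Lemmas \ref{lem:contract} and \ref{lem:total}, a percolating graph on $n$ vertices has at least $n-2+\binom{t}{2}$ edges, and at least $n-1+\binom{t}{2}$ edges if $t$ is even and $n\leqslant 2t-2$. These bounds match those of Lemma \ref{lem:upper}, and Theorem \ref{thm:main} follows.

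\end{document}
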